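\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Ov}{\operatorname{Ov}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{{\rm d}}
\newcommand{\bc}{\mathbf{c}}

\begin{document}
\title{Optimal Codebooks for Resolvability in $E_\gamma$, with Applications to Error Exponents and Second-Order Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how well the best codebook of a given size can approximate a target output distribution of a channel in $E_\gamma$. For every channel, target and $\gamma\ge1$, an explicit linear program is shown to determine the optimal value of $1-E_\gamma$ within a factor $1-1/e$, which is best possible. A refinement of this bound gives the first-order limit on arbitrary alphabets, with a strong converse. For discrete memoryless channels it gives the exact error exponent when $\gamma>1$ is constant or grows exponentially, and the exact second-order behavior when $\gamma\ge1$ is constant or grows exponentially. The case $\gamma=1$ determines the second-order rate of resolvability in total variation for an i.i.d.\ target and every such channel, a problem left open by Watanabe and Hayashi. The Gaussian formula they put forward as a possible answer is false, already for the binary symmetric channel.
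\end{abstract}

\section{Introduction}
Channel resolvability asks how many equiprobable codewords are needed for the output of a channel $W$ to resemble a target distribution $\pi$. The problem goes back to Wyner \cite{wyner} and to Han and Verd\'u \cite{hanverdu}. Liu, Cuff and Verd\'u \cite{lcv} measured the error in $E_\gamma$, which is total variation (TV) when $\gamma=1$. They proved a one-shot achievability bound and deduced that, with $e^{nR}$ codewords and $\gamma=e^{nE}$, the error vanishes when $E$ exceeds
\begin{equation}\label{G0}
G_0(R):=\inf_{Q}\big\{D(QW\|\pi)+[I(Q,W)-R]^+\big\}.
\end{equation}
Their journal paper \cite{lcv2} proves the converse for finite alphabets.

The sharper results known to us concern other metrics, chiefly TV. The exact TV exponent of i.i.d.\ random codebooks is due to Yagli and Cuff \cite{yagli}, and was extended to classical-quantum channels in \cite{cglq}. For optimal codebooks, He, Pradhan and Winter \cite{hpw} found the strong converse exponent and gave bounds on the error exponent. Using a one-shot bound of Hayashi \cite{hayashi}, Watanabe and Hayashi \cite{wh} showed that the second-order rate $\sqrt v\,\Phi^{-1}(1-\varepsilon)$ is achievable, where $v$ is the unconditional information variance of an optimal input. They proved it optimal when $D(W_u\|\pi)$ is the same for all inputs $u$, and asked whether it is optimal in general. It is optimal for noiseless channels \cite{nomura}. Yagi \cite{yagi} gave general information-spectrum formulas, which are not single-letter.

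In this paper we replace the one-shot bound of \cite{lcv} by a pair of matching bounds on the optimal codebook (Theorem~\ref{main}). A first consequence is the first-order limit without any assumption on the alphabets (Corollary~\ref{general}). In this generality it can be strictly smaller than \eqref{G0}.

Two applications to discrete memoryless channels (DMCs) follow. The first extends \eqref{G0} to the exact tradeoff among the rate, the exponent of $\gamma$ and the exponent of the error. It also gives the reliability function for every constant $\gamma>1$. The second determines the second-order behavior, both for constant $\gamma\ge1$ and in the regime of \cite{lcv}, with no uniqueness or nondegeneracy assumption on the optimal input. For constant $\gamma$ the answer is the value of a Gaussian covering problem that does not involve the blocklength. It shows that i.i.d.\ codewords are in general suboptimal, and answers the question of \cite{wh} in the negative.

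The rounding argument behind Theorem~\ref{main} is the Poisson comparison developed for coverage problems by Barman, Fawzi, Ghoshal and G\"urp{\i}nar \cite{bfgg}. Analogous $1-1/e$ results are known for channel coding \cite{bf} and channel simulation \cite{ofb}. Other borrowed ideas are credited where they are used.

\section{Preliminaries}
\subsection{The $E_\gamma$ Metric and Overlap}
Logarithms are natural, $\Phi$ is the standard normal distribution function, and the alphabets $\cU,\cX$ are standard Borel. We write $W_u=W(\cdot|u)$. For an input distribution $Q$, the output law is $QW$ and the joint law is $Q\times W$.

The \emph{overlap} $\Ov(\mu,\nu):=\int\min\{\dd\mu,\dd\nu\}$ of two finite measures is the largest mass of a measure dominated by both. It is monotone, positively homogeneous and superadditive in the pair $(\mu,\nu)$. For probability measures and $\gamma\ge1$,
\[
E_\gamma(P\|\pi):=\max_A\{P(A)-\gamma\pi(A)\}=1-\Ov(P,\gamma\pi).
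\]
By TV we mean $E_1$. A codebook $\bc=(c_l)_{l=1}^L$ produces the output $P_\bc:=\frac1L\sum_lW_{c_l}$. The objects of study are
\[
\varepsilon^*(L,\gamma):=\inf_\bc E_\gamma(P_\bc\|\pi),\qquad s^*(L,\gamma):=1-\varepsilon^*(L,\gamma).
\]
A subscript $n$ means that the channel is $W^n$ and the target is $\pi^n$, the $n$-fold products.

\subsection{A Linear Program}
Let $w(u,x)$ be a jointly measurable density of the part of $W_u$ that is absolutely continuous with respect to $\pi$. For real $M,\gamma>0$ define
\begin{equation}\label{sigma}
\sigma(M,\gamma):=\sup_Q\int\min\Big\{\gamma,\ \int\min\{w(u,x),\gamma M\}\,Q(\dd u)\Big\}\,\pi(\dd x).
\end{equation}

\begin{prop}\label{lp}
$\sigma(M,\gamma)$ is the supremum of the mass of $\nu$ over input distributions $Q$ and measures $\nu$ on $\cU\times\cX$ satisfying
\begin{equation}\label{feas}
\nu\le Q\times W,\qquad \nu\le\gamma M\,(Q\times\pi),\qquad \nu_X\le\gamma\pi .
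\end{equation}
\end{prop}
\begin{proof}
The largest measure obeying the first two constraints has density $\min\{w,\gamma M\}$ with respect to $Q\times\pi$. The density $f(x)$ of its $X$-marginal is the inner integral in \eqref{sigma}. A feasible $\nu$ therefore has mass at most $\int\min\{\gamma,f\}\dd\pi$. Multiplying the density by $\min\{1,\gamma/f(x)\}$ attains this.
\end{proof}
We call a measure satisfying \eqref{feas} \emph{feasible for} $\sigma(M,\gamma)$.

\section{Matching One-Shot Bounds on $E_\gamma$}
Let $N_k$ be Poisson with mean $k$, and put $\Delta(k,a):=\EE[(N_k/k-a)^+]$. Then $\Delta(1,1)=1/e$, and
\begin{equation}\label{Delta}
\Delta(k,1)\le\frac1{2\sqrt k},\qquad
\Delta(k,a)\le\frac{e^{-k(a\log a-a+1)}}{e\,k\log a}\quad(a>1).
\end{equation}
The first bound follows from $\Delta(k,1)=\EE|N_k-k|/(2k)$. The second follows from $z^+\le e^{tz-1}/t$ with $t=\log a$.

\begin{thm}\label{main}
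For every $W$ and $\pi$, every integer $L\ge1$, and all real $\gamma\ge1$, $k>0$, $a\ge1$,
\begin{equation}\label{sandwich}
\big(1-\Delta(k,a)\big)\,\sigma\Big(\frac Lk,\frac\gamma a\Big)\le s^*(L,\gamma)\le\sigma(L,\gamma).
\end{equation}
In particular $(1-1/e)\,\sigma(L,\gamma)\le s^*(L,\gamma)\le\sigma(L,\gamma)$, and no larger universal constant is possible.
\end{thm}

\begin{rem}
With $a=1$, the program determines the optimal $\log L$ up to about $2\log(1/\eta)$, at a cost of $\eta$ in the error. To compare with \cite[Theorem~2]{lcv}, suppose $W_u\ll\pi$ for all $u$. Restricting $Q\times W$ to the complement of the event below gives a feasible measure, so
\[
\varepsilon^*(L,\gamma)\le\PP\Big[\frac{\dd QW}{\dd\pi}(X)>\frac\gamma a\ \text{ or }\ w(U,X)>\frac{\gamma L}{ak}\Big]+\Delta(k,a).
\]
The two tail events of \cite{lcv} now appear as a union, and for $a>1$ the remainder is exponentially small in $k$.
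\end{rem}

\begin{proof}[Proof of Theorem~\ref{main}]
For every codebook,
\[
\Ov(P_\bc,\gamma\pi)=\int\min\Big\{\gamma,\frac1L\sum_lw(c_l,x)\Big\}\,\pi(\dd x).
\]
Replacing $w$ by $\min\{w,\gamma L\}$ does not change the integrand. Taking $Q$ to be the empirical distribution of $\bc$ gives the upper bound.

For the lower bound, draw the codewords independently from any $Q$, and fix $x$. Put
\[
\gamma'=\gamma/a,\qquad b=\gamma'L/k,\qquad f(x)=\int\min\{w(u,x),b\}\,Q(\dd u).
\]
The variables $Y_l=\min\{w(c_l,x),b\}/b$ are independent and lie in $[0,1]$. Their sum has mean $\lambda=kf(x)/\gamma'$. The integrand above is at least $(\gamma'/k)\,\varphi(\sum_lY_l)$, where $\varphi(z)=\min\{ak,z\}$.

The function $z\mapsto\varphi(y+z)$ is concave. It lies above its chord through $z=0,1$ on $[0,1]$, and below the same line at the nonnegative integers. Replacing $Y_l$ by an independent Poisson variable of the same mean therefore cannot increase the expectation. Doing this for each $l$ gives
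\[
\EE\varphi\Big(\sum_lY_l\Big)\ge g(\lambda):=\EE\varphi(N_\lambda).
\]
The first two derivatives of $g$ are the expected first and second differences of $\varphi$, so $g$ is nondecreasing and concave. Also $g(0)=0$ and $g(k)=k(1-\Delta(k,a))$. Hence $g(\lambda)\ge(1-\Delta(k,a))\min\{k,\lambda\}$, and
\[
\EE\Ov(P_\bc,\gamma\pi)\ge(1-\Delta(k,a))\int\min\{\gamma',f\}\,\dd\pi .
\]
Taking the supremum over $Q$ proves \eqref{sandwich}.

For sharpness, let $\cU=\{1,\dots,m\}$ and $\cX=\{1,\dots,L\}^m$. Let $\pi$ be uniform, and let $W_u$ be $\pi$ conditioned on $x_u=1$. Then $s^*(L,1)\le1-(1-1/L)^L$. With $Q$ uniform, the law of large numbers gives $\sigma(L,1)\to1$ as $m\to\infty$. Now let $L\to\infty$.
\end{proof}

We next turn to memoryless channels on arbitrary alphabets. Define
\[
G_\delta(R):=\inf_{Q_{UX}:\,D(Q_{X|U}\|W|Q_U)\le\delta}\max\big\{D(Q_X\|\pi),\ D(Q_{X|U}\|\pi|Q_U)-R\big\},
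\qquad G(R):=\lim_{\delta\downarrow0}G_\delta(R).
\]
At $\delta=0$ this is \eqref{G0}. For finite alphabets $G=G_0$, by compactness and lower semicontinuity.

\begin{cor}\label{general}
Let $R,E\ge0$, $L_n=\lceil e^{nR}\rceil$ and $\gamma_n=e^{nE}$. If $E>G(R)$, then $\varepsilon^*_n(L_n,\gamma_n)\to0$. If $E<G(R)$, then $\varepsilon^*_n(L_n,\gamma_n)\to1$ exponentially fast.
\end{cor}

\begin{proof}[Proof of Achievability]
Choose $\eta>0$ and distributions $Q^{(j)}_{UX}$ with $\delta_j:=D(Q^{(j)}_{X|U}\|W|Q^{(j)}_U)\to0$ and objective at most $E-2\eta$. Under $Q^{(j)}$ consider
\[
A_j=\log\frac{\dd Q_X^{(j)}}{\dd\pi},\qquad B_j=\log\frac{\dd Q^{(j)}_{UX}}{\dd(Q^{(j)}_U\times\pi)}-R .
\]
Both have mean at most $E-2\eta$, and both fall below $-R-t$ with probability at most $e^{-t}$. Their laws are therefore tight, with uniformly integrable negative parts. Along a subsequence they converge weakly to integrable laws whose means are at most $E-2\eta$, by Fatou's lemma.

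Fix $n$ and let $j\to\infty$, and then apply the law of large numbers to the two limit laws. This yields $j=j(n)$ with two properties. First, $n\delta_j\to0$. Second, under $(Q^{(j)})^n$ the sums of the $n$ copies of $A_j$ and of $B_j$ are both below $n(E-\eta)$ with probability tending to one.

Restrict $(Q^{(j)})^n$ to that event, and let $\nu$ be the minimum of the result and $(Q^{(j)}_U\times W)^n$. The mass of $\nu$ tends to one by Pinsker's inequality, and $\nu$ is feasible for $\sigma_n(L_ne^{-n\eta},\gamma_n)$. Apply Theorem~\ref{main} with $k=e^{n\eta}$ and $a=1$.
\end{proof}

\begin{proof}[Proof of Converse]
We change measure as in Tyagi and Watanabe \cite{tw}. Let $\nu$ be feasible for $\sigma_n(L_n,\gamma_n)$ with mass $e^{-nt}$, and let $\tilde Q=e^{nt}\nu$. By \eqref{feas} and the chain rule,
\begin{gather*}
D(\tilde Q_{X^n|U^n}\|W^n|\tilde Q_{U^n})\le nt,\qquad D(\tilde Q_{X^n}\|\pi^n)\le n(E+t),\\
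D(\tilde Q_{X^n|U^n}\|\pi^n|\tilde Q_{U^n})\le n(E+R+t)+\log2 .
\end{gather*}
Relative entropy is convex, and superadditive against product measures. So the law of a uniformly chosen coordinate pair satisfies the same three bounds divided by $n$, and $G_t(R)\le E+t+(\log2)/n$. Choose $\delta>0$ with $G_\delta(R)>E+2\delta$. For large $n$ we must have $t>\delta$, whence $s_n^*\le\sigma_n\le e^{-n\delta}$.
\end{proof}

\begin{rem}
The limit $\delta\downarrow0$ cannot be dropped. Take $\rho\ll\pi$ with $D(\rho\|\pi)=\infty$, and $W_u=(1-1/u)\pi+\rho/u$ for $u=1,2,\dots$. Then $G_0\equiv\infty$. Yet the single codeword $(n^2,\dots,n^2)$ has TV error at most $1/n$.
\end{rem}

\section{Application to Error Exponents}\label{sec_exp}
In this section the alphabets are finite and $\pi(x)>0$ for all $x$. Put $\imath(u,x)=\log\frac{W(x|u)}{\pi(x)}$. For an input distribution $P$ and a channel $V$ with $V_u\ll W_u$ for all $u$, define
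\begin{align}
J_R(P,V)&:=D(PV\|\pi)+[I(P,V)-R]^+-D(V\|W|P)\nonumber\\
&\phantom{:}=\max\big\{D(PV\|\pi)-D(V\|W|P),\ \EE_{P\times V}[\imath]-R\big\}.\label{J}
\end{align}
These pairs $(P,V)$ form a compact set, on which $J_R$ and $D(V\|W|P)$ are continuous.

Let $B=(n+1)^{|\cU||\cX|}$, which bounds the number of joint types. Write $T_\rho$ for a type class and $T_V(u^n)$ for a conditional type class. For $u^n$ of type $P$ we use the standard estimates \cite[Ch.~2]{ck}
\begin{gather*}
B^{-1}\le e^{nD(V\|W|P)}\,W^n(T_V(u^n)|u^n)\le1,\qquad B^{-1}\le e^{nD(\rho\|\pi)}\pi^n(T_\rho)\le1,\\
|T_V(u^n)|\le Be^{-nI(P,V)}|T_{PV}| .
\end{gather*}
The next lemma reduces the optimal error to a tail probability for a single codeword.

\begin{lem}\label{types}
Let $R=\frac1n\log L$ and $\kappa=\log(6n^2B^3)$. Define
\[
p_n(t):=\min_P\PP[nJ_R(P,\hat V)>t],
\]
where $P$ ranges over $n$-types and $\hat V$ is the conditional type of the output given an input of type $P$. Then
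\[
(1-1/n)^2\,p_n(\log\gamma+\kappa)\le\varepsilon_n^*(L,\gamma)\le p_n(\log\gamma-\kappa)+e^{-n^2}.
\]
\end{lem}
\begin{proof}
For the upper bound, let $Q$ be uniform on $T_P$, and let $\nu$ be $Q\times W^n$ restricted to $\{nJ_R\le\log\gamma-\kappa\}$. By \eqref{J}, $W^n/\pi^n\le\gamma Le^{-\kappa}$ on this event. Again by \eqref{J}, for each output type $\rho$,
\[
\nu_X(T_\rho)\le B\gamma e^{-\kappa}e^{-nD(\rho\|\pi)}\le\tfrac\gamma2\,\pi^n(T_\rho).
\]
Since $\nu_X$ is exchangeable, $\nu_X\le\frac\gamma2\pi^n$. Thus $\nu$ is feasible for $\sigma_n(L/k,\gamma/2)$ with $k=e^\kappa/2\ge3n^2$. By \eqref{Delta}, $\Delta(k,2)\le e^{-n^2}$, and Theorem~\ref{main} applies.

For the lower bound, fix a codebook and let $\alpha_P$ be its fraction of codewords of type $P$. Call $P$ heavy if $\alpha_P\ge1/(nB)$. Heavy types have total weight at least $1-1/n$. Put $q_P=\PP[nJ_R(P,\hat V)>\log\gamma+\kappa]$.

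Let $P$ be heavy and let $V$ satisfy $nJ_R(P,V)>\log\gamma+\kappa$. The union of the sets $T_V(c_l)$ over codewords of type $P$ has $\pi^n$-probability at most
\[
e^{-nD(PV\|\pi)}\min\{1,LBe^{-nI(P,V)}\}\le Be^{-nJ_R(P,V)-nD(V\|W|P)}\le\frac{B^2e^{-\kappa}}\gamma\,\PP[\hat V=V].
\]
Let $A$ be the union of all these sets, over heavy $P$ and such $V$. With sums over heavy types,
\[
P_\bc(A)\ge\sum_P\alpha_Pq_P,\qquad\gamma\pi^n(A)\le B^2e^{-\kappa}\sum_Pq_P\le\frac1n\sum_P\alpha_Pq_P .
\]
Subtracting gives the claim.
\end{proof}

\begin{thm}\label{tradeoff}
Let $R,E\ge0$, $F>0$ and $L_n=\lceil e^{nR}\rceil$, and define
\[
G^*(R,F):=\inf_P\ \max_{V:\,D(V\|W|P)\le F}J_R(P,V).
\]
For all large $n$, the error $\varepsilon_n^*(L_n,e^{nE})$ is at most $e^{-nF}$ if $E>G^*(R,F)$, and exceeds $e^{-nF}$ if $E<G^*(R,F)$.
\end{thm}
Setting $F=0$ in the formula gives \eqref{G0}.
\begin{proof}
If $E>G^*$, choose $P$ whose inner maximum is below $E$, and types $P_n\to P$. By compactness there is $\eta>0$ such that, for large $n$, $J_R(P_n,V)>E-\eta$ forces $D(V\|W|P_n)>F+\eta$. Lemma~\ref{types} then bounds the error by $Be^{-n(F+\eta)}+e^{-n^2}$.

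If $E<G^*$, let $P_n$ attain $p_n(nE+\kappa)$, and consider any subsequence along which $P_n\to P$. Some $V$ has $J_R(P,V)>E$ and $D(V\|W|P)\le F$. Mixing $V$ slightly with $W$ makes the second inequality strict and preserves the first. Approximating $V$ by conditional types gives $p_n(nE+\kappa)\ge B^{-1}e^{-n(F-\eta)}$ along the subsequence, for some $\eta>0$. Every subsequence has such a further subsequence, so Lemma~\ref{types} completes the proof.
\end{proof}

A constant $\gamma$ cannot absorb the term $\kappa$, so we return to Theorem~\ref{main}. Let $\cP:=\{P:PW=\pi\}$, and let $D_\alpha$ be the R\'enyi divergence.

\begin{thm}\label{reliability}
Suppose $\cP\ne\emptyset$, and let $R_\infty=\min_{P\in\cP}\sum_uP(u)D_\infty(W_u\|\pi)$. For every constant $\gamma>1$ and every $R\ge0$ other than $R_\infty$,
\begin{equation}\label{rel}
\lim_{n\to\infty}-\frac1n\log\varepsilon_n^*(\lceil e^{nR}\rceil,\gamma)=\sup_{P\in\cP}\ \sup_{t\ge0}\ t\Big(R-\sum_uP(u)D_{1+t}(W_u\|\pi)\Big).
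\end{equation}
\end{thm}
\begin{proof}
Write $L=\lceil e^{nR}\rceil$, and fix $P\in\cP$, $t\ge0$ and $a\in(1,\gamma)$. Let $Q$ be $P^n$ conditioned on having type within $n^{-1/3}$ of $P$; such truncated ensembles appear in \cite{yutan}. For large $n$ we have $QW^n\le(\gamma/a)\pi^n$. Restrict $Q\times W^n$ to
\[
\Big\{\sum_i\imath(U_i,X_i)\le\log\frac{\gamma L}{an^2}\Big\}.
\]
The result is feasible for $\sigma_n(L/n^2,\gamma/a)$. By Chernoff's bound, the discarded mass is at most
\[
\exp\Big\{-nt\Big(R-\sum_uP(u)D_{1+t}(W_u\|\pi)\Big)+o(n)\Big\}.
\]
Since $\Delta(n^2,a)$ is superexponentially small, this proves ``$\ge$'' in \eqref{rel}. The right side is infinite for $R>R_\infty$, so assume now that $R<R_\infty$.

Consider a codebook with error below $1/2$. For large $n$, at least a quarter of its codewords have a type $P'$ with $\|P'W-\pi\|_1\le n^{-1/4}$. Otherwise, by Chebyshev's inequality, the outputs whose type is farther than $n^{-1/4}/2$ from $\pi$ would give $E_\gamma\ge3/4-o(1)$. Moreover,
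\[
E_\gamma(P_\bc\|\pi^n)\ge\frac1L\sum_l\sum_{x^n}\big(W^n(x^n|c_l)-\gamma L\pi^n(x^n)\big)^+\ge\frac1{2L}\sum_l\PP\Big[\sum_i\imath(c_{l,i},X_i)>\log(2\gamma L)\Big].
\]
So $\varepsilon_n^*$ is at least $1/8$ of this tail probability for some type $P_n$ with $P_nW\to\pi$. Along any subsequence with $P_n\to P\in\cP$, the type estimates bound the exponent by
\[
\inf\{D(V\|W|P):\EE_{P\times V}[\imath]>R\}.
\]
The constraint can be met because $R<R_\infty$. By Lagrange duality, the infimum equals the inner supremum in \eqref{rel}.
\end{proof}

A sphere-packing converse for $\gamma=1$ appears in \cite{hpw}. Theorem~\ref{reliability} shows that a bound of this kind is attained as soon as $\gamma>1$.

\section{Application to Second-Order Rates}
\subsection{Constant Threshold}
Let $W$ be any DMC and $\pi$ any target with $\cP\ne\emptyset$. Full support is not required here: we set $\imath(u,x)=0$ when $W(x|u)\pi(x)=0$. Put
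\[
d(u)=\sum_xW(x|u)\imath(u,x),\qquad R_0=\min_{P\in\cP}\sum_uP(u)d(u)=\min_{P\in\cP}I(P,W),
\]
and let $\cP_0$ be the set of minimizers. With $e_x$ the unit vectors of $\mathbb R^\cX$, define
\[
g(u,x)=\big(e_x-\pi,\ \imath(u,x)-R_0\big),\qquad m_u=\EE_{W_u}g(u,X),\qquad\Sigma_P=\sum_uP(u)\operatorname{Cov}_{W_u}g(u,X).
\]
Thus $P\in\cP_0$ if and only if $\sum_uP(u)m_u=0$. Let $K$ be the closed convex cone $\{\sum_uh(u)m_u:h\ge0\}$, and let $\mathcal N_\pi$ be the Gaussian law $\mathcal N(0,\operatorname{diag}\pi-\pi\pi^{\mathsf T})$.

Given a probability measure $\mu$ on $\cP_0\times K$, draw $(P,y)\sim\mu$ and then $(T,S)\sim\mathcal N(y,\Sigma_P)$ in $\mathbb R^\cX\times\mathbb R$. Define
\begin{equation}\label{Gamma}
\mu_r(A):=\PP[T\in A,\ S\le r],\qquad\Gamma_\gamma(r):=\sup_\mu\Ov(\mu_r,\gamma\mathcal N_\pi).
\end{equation}
Here $\mu$ describes the types of the codewords on the scale $n^{-1/2}$. The variables $T$ and $S$ are the fluctuations of the output type and of the information density.

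\begin{thm}\label{second}
Fix $\gamma\ge1$. If $\log L_n=nR_0+r\sqrt n+o(\sqrt n)$, then
\[
\Gamma_\gamma(r-)\le\liminf_{n\to\infty}s_n^*(L_n,\gamma)\le\limsup_{n\to\infty}s_n^*(L_n,\gamma)\le\Gamma_\gamma(r+).
\]
Hence, for every $\varepsilon\in(0,1)$, the infimum of those $r$ for which $\limsup_n\varepsilon^*_n\le\varepsilon$ is attainable equals
\begin{equation}\label{rstar}
r^*(\varepsilon,\gamma)=\inf\{r:\Gamma_\gamma(r)\ge1-\varepsilon\}.
\end{equation}
\end{thm}

\begin{proof}[Proof of Converse]
Fix $r'>r$. Let $\nu_n$ be feasible for $\sigma_n(L_n,\gamma)$, with input distribution $Q_n$ and mass at least $s_n^*-1/n$. It is carried by $\{\pi^n>0\}$. By the second constraint in \eqref{feas} and Markov's inequality, it gives mass at most $1/n$ to $\{W^n/\pi^n>n\gamma L_n\}$. Discard that part.

Let $P_n$ be the random type of $U^n$, and write
\[
(T_n,S_n):=\frac1{\sqrt n}\sum_ig(U_i,X_i)=Y_n+Z_n,\qquad Y_n:=\sqrt n\sum_uP_n(u)m_u\in K .
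\]
For large $n$, the measure $\nu_n$ is carried by $\{S_n\le r'\}$.

We claim that $(P_n,Y_n,Z_n)$ is tight under $\nu_n$. The noise $Z_n$ has bounded second moments under $Q_n\times W^n\ge\nu_n$. The vector $T_n$ is tight because the $X$-marginal of $\nu_n$ is at most $\gamma\pi^n$. Hence the $\mathbb R^\cX$ part of $Y_n$ is tight, and its last coordinate is bounded above in measure. Duality for the linear program defining $R_0$ provides $\lambda\in\mathbb R^\cX$ with
\[
d(u)-R_0\ge\lambda\cdot(W_u-\pi)\quad\text{for all }u .
\]
This bounds the last coordinate of $Y_n$ below by a linear function of the others, which proves the claim.

Pass to a subsequence along which $s_n^*$ tends to its upper limit and two further limits exist. The law of $(P_n,Y_n,Z_n)$ under $\nu_n$ converges weakly to a measure $\nu$, whose mass is at least $\limsup s_n^*$. The law of $(P_n,Y_n)$ under $Q_n$ converges vaguely to a subprobability measure $\mu$. On bounded sets of $Y_n$ we have $\sum_uP_n(u)m_u\to0$, so $\mu$ is carried by $\cP_0\times K$.

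Given the input, $Z_n$ is a normalized sum of bounded independent centered vectors, with covariance $\Sigma_{P_n}$. The central limit theorem applies along every convergent sequence of types, and hence uniformly. The law of $(P_n,Y_n,Z_n)$ under $Q_n\times W^n$ therefore converges vaguely to $\mu(\dd P,\dd y)\,\mathcal N(0,\Sigma_P)(\dd z)$.

Testing against compactly supported continuous functions shows that this measure dominates $\nu$. In the same way, the law of $T$ under $\nu$ is at most $\gamma\mathcal N_\pi$. Finally, $\nu$ is carried by the closed set $\{S\le r'\}$. So the law of $T$ under $\nu$ is dominated by both $\mu_{r'}$ and $\gamma\mathcal N_\pi$. Completing $\mu$ to a probability measure only increases $\mu_{r'}$, and we obtain $\limsup s_n^*\le\Gamma_\gamma(r')$.
\end{proof}

\begin{proof}[Proof of Achievability]
Fix $\mu$. If $y$ has a nonzero coordinate at some $x$ with $\pi(x)=0$, then so does $T$, and $(P,y)$ contributes nothing to the overlap. Replace every such $y$ by $0$. Write $y=\sum_uh(u)m_u$ with $h\ge0$ of least norm. Then $P$ and $h$ charge only letters with $W_u\ll\pi$.

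Fix $r_1<r_2<r$ with $\PP[S=r_1]=0$. Such $r_1$ can be taken arbitrarily close to $r$, so it suffices to attain $\Ov(\mu_{r_1},\gamma\mathcal N_\pi)$.

\emph{The input distribution.} Fix a small $\rho>0$, and put $n_2=\lceil\rho n\rceil$ and $n_1=n-n_2$. Draw $(P,y)\sim\mu$. Let the first $n_1$ inputs have a type obtained by rounding, within its support, the distribution proportional to $P+h/\sqrt{n_1}$. Let the other $n_2$ inputs be i.i.d.\ from a fixed element of $\cP_0$. Then permute all $n$ positions uniformly at random. The word ``block'' below refers to the positions before this permutation.

Let $(T',S')$ be the sum of $g(U_i,X_i)$ over the first block, divided by $\sqrt{n_1}$. Its conditional mean tends to $y$ and its conditional covariance to $\Sigma_P$. By the central limit theorem and dominated convergence, it converges in law to $(T,S)$. The outputs in the second block are i.i.d.\ $\pi$ and independent of the first block.

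\emph{Reduction to counts.} Let $\mathcal G=\{\sum_{i\le n}(\imath(U_i,X_i)-R_0)\le r_2\sqrt n\}$, and let $\xi_n$ be the law of $X^n$ restricted to $\mathcal G$. For large $n$ we have $W^n/\pi^n\le\gamma L_n/n$ on $\mathcal G$, so \eqref{sigma} gives
\[
\sigma_n(L_n/n,\gamma)\ge\Ov(\xi_n,\gamma\pi^n).
\]
Both measures are exchangeable, so this overlap equals that of the induced laws of the vector of letter counts.

Let $\alpha_n$ be the law of the first block's output counts, restricted to $\{S'\le r_1\}$. Let $\beta_n=\gamma\operatorname{Mult}(n_1,\pi)$ and $\mathsf M=\operatorname{Mult}(n_2,\pi)$, where $\operatorname{Mult}$ is the multinomial law. The second block's contribution to the sum in $\mathcal G$ has mean zero and variance $O(\rho n)$. For small $\rho$, Chebyshev's inequality gives $\PP[S'\le r_1,\ \mathcal G^c]=O(\rho)$. Therefore
\begin{equation}\label{counts}
\sigma_n(L_n/n,\gamma)\ge\Ov(\alpha_n*\mathsf M,\ \beta_n*\mathsf M)-O(\rho).
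\end{equation}

\emph{Smoothing.} After centering and scaling by $\sqrt{n_1}$, the measures $\alpha_n$ and $\beta_n$ converge weakly to $\mu_{r_1}$ and $\gamma\mathcal N_\pi$. Choose finitely many disjoint cells $C$ of $\ell_1$-diameter at most $\eta$ whose boundaries are null for both limits, and which cover all but $\eta$ of the mass of $\gamma\mathcal N_\pi$. Then
\[
\lim_n\sum_C\min\{\alpha_n(C),\beta_n(C)\}\ge\Ov(\mu_{r_1},\gamma\mathcal N_\pi)-\eta .
\]
Two count vectors in the same cell differ by at most $\eta\sqrt n$ transfers of one unit between letters in the support of $\pi$. One transfer moves $\mathsf M$ by $O(n_2^{-1/2})$ in TV. To see this, condition on all the other counts. What remains is a binomial law shifted by one, and by unimodality the distance is its largest atom.

It follows that any two probability measures on one cell have overlap $1-O(\eta/\sqrt\rho)$ after convolution with $\mathsf M$. By superadditivity,
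\[
\Ov(\alpha_n*\mathsf M,\beta_n*\mathsf M)\ge\big(1-O(\eta/\sqrt\rho)\big)\sum_C\min\{\alpha_n(C),\beta_n(C)\}.
\]
Insert this in \eqref{counts} and apply Theorem~\ref{main} with $k=n$ and $a=1$. Let $n\to\infty$, then $\eta\to0$, then $\rho\to0$.
\end{proof}

The next result shows that the achievability bound of \cite{wh} is typically not optimal.

\begin{cor}\label{strict}
Let $P\in\cP_0$, $(U,X)\sim P\times W$ and $v=\operatorname{Var}\imath(U,X)$. Suppose that $d(U)$ is not almost surely constant, and that $\imath(U,X)$ is not almost surely a function of $X$. Then
\[
r^*(\varepsilon,1)<\sqrt v\,\Phi^{-1}(1-\varepsilon)\qquad\text{for every }\varepsilon\in(0,1).
\]
\end{cor}
For a binary symmetric channel with crossover probability in $(0,1/2)$, the set $\cP_0$ is a single point. Both hypotheses hold for every nonuniform input of full support. This disproves the formula suggested in \cite[Section~IV]{wh}.

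\begin{proof}
Let $\mu^0$ be the law of $(P,y)$, where $y=\sum_uH(u)m_u$ and $H\sim\mathcal N(0,\operatorname{diag}P-PP^{\mathsf T})$. Adding a large multiple of $P$ to $H$ shows that $y\in K$. This choice corresponds to i.i.d.\ codewords. Under it, $(T,S)$ is centered Gaussian with the covariance of $g(U,X)$. In particular $T\sim\mathcal N_\pi$ and $S\sim\mathcal N(0,v)$.

Take $r=\sqrt v\,\Phi^{-1}(1-\varepsilon)$, and let $p_0=\dd\mu^0_r/\dd\mathcal N_\pi$, so that $\int p_0\,\dd\mathcal N_\pi=1-\varepsilon$. By the second hypothesis, $S$ has positive conditional variance given $T$. Hence $p_0<1$ almost everywhere.

By the first hypothesis, the last coordinate $y_S$ of $y$ is a nondegenerate centered Gaussian. Let $\mu^1$ be $\mu^0$ conditioned on $y_S\le0$, with corresponding density $p_1\le2p_0$. Since $S$ is $y_S$ plus independent Gaussian noise, $\int p_1\,\dd\mathcal N_\pi>\int p_0\,\dd\mathcal N_\pi$. By dominated convergence,
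\[
\lim_{t\downarrow0}\frac1t\int\Big(\min\{1,(1-t)p_0+tp_1\}-p_0\Big)\dd\mathcal N_\pi=\int(p_1-p_0)\,\dd\mathcal N_\pi>0 .
\]
So some mixture of $\mu^0$ and $\mu^1$ has overlap greater than $1-\varepsilon$. Under this mixture $S$ has no atoms, so the inequality persists for a slightly smaller $r$. Now use \eqref{rstar}.
\end{proof}

If instead $d(u)=R_0$ for all $u$, then $y_S=0$ on $K$. Bounding the overlap by $\PP[S\le r]$ shows that the best $\mu^0$ is optimal, which recovers the result of \cite{wh}. In the following example \eqref{Gamma} can be solved explicitly.

\begin{ex}
Let $W$ be a binary symmetric channel with crossover probability $p\in(0,1/2)$ on $\{0,1\}$, together with a noiseless letter $2$. Let $\pi=(q/2,q/2,1-q)$ with $0<q<1$, and suppose $d(2)\ne d(0)$. Put
\[
\tau^2=qp(1-p)\log^2\frac{1-p}p,\qquad\omega^2=q(1-q)\big(d(2)-d(0)\big)^2 .
\]
Here $z:=(d(2)-d(0))T_2$ equals $y_S$ exactly, and has law $\mathcal N(0,\omega^2)$ under the target. The noise in $S$ has variance $\tau^2$ and, by symmetry, is independent of the noise in $T$. The remaining coordinate $T_0-T_1$ can be matched exactly by an independent Gaussian component of $y$.

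Covering a unit of target mass at $z$ thus uses $1/\Phi((r-z)/\tau)$ units of $\mu$, and it is optimal to cover the smallest values of $z$ first. Hence
\[
\Gamma_\gamma(r)=\gamma\,\Phi(z_0/\omega),\qquad\text{where}\quad\gamma\int_{-\infty}^{z_0}\frac{\dd\Phi(z/\omega)}{\Phi((r-z)/\tau)}=1 .
\]
\end{ex}

\subsection{Exponential Threshold}
We return to the assumptions of Section~\ref{sec_exp}, and fix $R\ge0$ and $E=G_0(R)$. Define the componentwise convex map
\[
f(P)=\Big(D(PW\|\pi)-E,\ \sum_uP(u)d(u)-E-R\Big).
\]
Inequalities between vectors are componentwise. The optimal inputs in \eqref{G0} form the set $\cP_1=\{P:f(P)\le0\}$. Let $K_1$ be the closure of the set of $y\in\mathbb R^2$ such that $y\ge tf(P)$ for some $t\ge0$ and some $P$. Let $Z_P$ be centered Gaussian with covariance
\[
\sum_uP(u)\operatorname{Cov}_{W_u}\Big(\log\frac{PW(X)}{\pi(X)},\ \imath(u,X)\Big),
\]
and define
\[
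\Psi(b):=\sup_{P\in\cP_1,\ y\in K_1}\PP[y+Z_P\le b],\qquad b\in\mathbb R^2 .
\]

\begin{thm}\label{secondexp}
Suppose that $(\log\gamma_n,\ \log(\gamma_nL_n))=n(E,E+R)+\sqrt n\,b+o(\sqrt n)$. Then, for every $\eta>0$ and with $\mathbf 1=(1,1)$,
\[
\Psi(b-\eta\mathbf1)\le\liminf_ns_n^*(L_n,\gamma_n)\le\limsup_ns_n^*(L_n,\gamma_n)\le\Psi(b+\eta\mathbf1).
\]
\end{thm}
\begin{proof}
For an input $u^n$ of type $P$, let $A=\sum_i\log\frac{PW(X_i)}{\pi(X_i)}$. Then
\[
nD(P\hat V\|\pi)=A+nD(P\hat V\|PW),\qquad 0\le D(P\hat V\|PW)\le D(\hat V\|W|P).
\]
Also $nD(\hat V\|W|P)\le n^{1/4}$, except with probability at most $Be^{-n^{1/4}}$. By \eqref{J} and Lemma~\ref{types}, $s_n^*$ therefore lies, up to $o(1)$, between the two values
\[
\max_P\PP\big[\sqrt n\,f(P)+Z_{n,P}\le b\pm o(1)\big].
\]
Here $Z_{n,P}$ is the pair $(A,\sum_i\imath(u_i,X_i))$, centered and divided by $\sqrt n$.

Since $P(u)W(x|u)\le PW(x)$, the covariance above is continuous in $P$, and the average third absolute moments are uniformly bounded. So $Z_{n,P_n}$ converges in law to $Z_P$ whenever $P_n\to P$.

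For the upper bound, take maximizing types $P_n$ and any subsequence along which $P_n\to P$ and $y_n=\sqrt nf(P_n)$ converges in $[-\infty,\infty]^2$. If a coordinate tends to $+\infty$, the probability tends to zero. Otherwise $P\in\cP_1$. Replace each coordinate of $y_n$ by its maximum with $-t$. The new vectors lie in $K_1$ and converge there. By tightness, the loss in probability is arbitrarily small for large $t$. The portmanteau theorem now gives the bound $\Psi(b+\eta\mathbf1)$.

For the lower bound, take $P\in\cP_1$ and $y\in K_1$. Choose $t$ and $P'$ with $tf(P')\le y+\frac\eta2\mathbf1$. Let $P_n$ be a type within $O(1/n)$ of $(1-t/\sqrt n)P+(t/\sqrt n)P'$. Rounding changes $f$ by $O(n^{-1}\log n)$, so convexity gives $\sqrt nf(P_n)\le y+\frac\eta2\mathbf1+o(1)$. The lower limit of the probability is then at least $\PP[y+Z_P\le b-\eta\mathbf1]$.
\end{proof}

\section{Discussion}
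For a fixed target, Theorem~\ref{main} reduces the optimization over codebooks to a linear program. Some questions remain. The formula \eqref{Gamma} is variational, and we have no closed form for a general channel. We have not made the second-order behavior explicit when $\gamma_n\to\infty$ subexponentially. We also do not treat the worst-case targets of \cite{lcv2}.

Theorem~\ref{reliability} excludes $\gamma=1$, and that case contains a classical problem of coding theory. Take a binary symmetric channel with $\theta=1-2p\in(0,1)$ and the uniform target. Let $t$ be the least size of a nonempty set of coordinates whose parity is biased in the codebook. The channel multiplies a Fourier coefficient of degree $j$ by $\theta^j$, and a nonzero bias is at least $1/L$. With Parseval's identity this gives
\[
\theta^t/L\le2E_1(P_\bc\|\pi^n)\le2^{n/2}\theta^t .
\]
The best TV exponent over codebooks of size at most $e^{nR}$ would therefore determine, as $\theta\to0$, the largest relative strength of a binary orthogonal array of rate $R$. To our knowledge that quantity is unknown.

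\end{document}
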